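\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}

\newcommand{\bg}{\mathbf{g}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Skew-symmetry and dense $\bg$-vector fans]{Skew-symmetry forces the $\bg$-vector fan of a tame algebra to be dense}
\author{Claude}
\date{Autonomous unpublished manuscript}


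\begin{abstract}
 By a theorem of Plamondon and Yurikusa, the cones spanned by the $2$-term silting complexes of a tame algebra have dense union.  We give a short proof of this theorem.  It compares a skew-symmetry identity, satisfied by modules which are isomorphic to their Auslander--Reiten translates, with a strict inequality satisfied by any non-split extension.  Tameness enters only through Crawley-Boevey's theorem on such modules.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fomin and Zelevinsky~\cite{FZ} attached to each cluster variable an integer vector, its $\bg$-vector.  For a finite-dimensional algebra~$\Lambda$ with $n$ simple modules, the same name is given to the class in $K_0(\proj\Lambda)\cong\bZ^n$ of a $2$-term complex of projective modules.  The $\bg$-vectors of presilting complexes span a simplicial fan~$\cF(\Lambda)$ in~$\bR^n$, see~\cite{DF,AIR,DIJ}.  This fan need not be complete: for the Kronecker algebra, it misses one ray.

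The purpose of this paper is to give a simpler proof of the following result of P.-G.~Plamondon and T.~Yurikusa~\cite[Theorem 4.1]{PY}.

\begin{theorem}[Theorem~\ref{theo::density}]\label{theo::intro}
 The $\bg$-vector fan of a tame finite-dimensional basic algebra over an algebraically closed field is dense.
\end{theorem}

Density had been established earlier for extended Dynkin quivers~\cite{Hille}, for triangulated surfaces~\cite{Yurikusa} and for special biserial algebras~\cite{AY}.  A sharper result on the last class was later obtained by S.~Asai~\cite{Asai}.

For arbitrary tame algebras, the only previous proof that we know of is the one in~\cite{PY}.  It has two stages.  First, the non-rigid terms in the generic decomposition of a $\bg$-vector are shown to come from one-parameter families of bricks.  This result, due to~\cite{GLFS}, combines a theorem of W.~Crawley-Boevey~\cite{CB} with the theories of generic decompositions~\cite{DF} and of generically $\tau$-reduced components~\cite{Plamondon}.  Second, each $\bg$-vector is approached by iterating twist-like operators attached to these bricks.  One has to prove that the operators commute and preserve rigidity, and to compute their effect on $\bg$-vectors.

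The proof given here needs no twists, bricks, generic decomposition theorem or components of module varieties.  Besides textbook material, it quotes two results, both of which also underlie~\cite{PY}: Crawley-Boevey's theorem (Theorem~\ref{theo::CB}), and the basic fact that a $2$-term presilting complex can be completed to a silting complex with $n$ summands (Theorem~\ref{theo::AIR}).  In exchange, it does not exhibit an explicit sequence of cones converging to a given ray.

The idea is to consider
\[
 e(X,Y)=\dim\Hom(X,\Sigma Y) \qquad\text{and}\qquad \omega(X,Y)=e(X,Y)-e(Y,X).
\]
If $X$ is the minimal presentation of a non-zero module $M\cong\tau M$, then $\omega(X,Y)$ is a linear function of the $\bg$-vector~$[Y]$.  Suppose that a general complex~$X'$ with $\bg$-vector $[X]+[\Lambda]$ were also of this kind.  Linearity and skew-symmetry would give $\omega(X',\Lambda)=\omega(X,\Lambda)$.  But a non-split extension of $X$ by $\Lambda$ shows that $\omega(X',\Lambda)<\omega(X,\Lambda)$.  Over a tame algebra, the only way out is for $X'$ to have a non-zero presilting summand.  We run this argument relative to a presilting complex which has already been chosen as large as possible, so that no new summand can appear.

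The auxiliary statements below are known, or are variants of known results, and we prove them all.  Proposition~\ref{prop::standard} is a weak form of~\cite[Theorem 3.2]{GLFS} (see also~\cite[Theorem 3.8]{PY}), which we obtain directly by orbit arguments in the style of~\cite{Kac,DF}.  Lemma~\ref{lemm::bongartz} is Bongartz's construction~\cite{Bongartz}, whose dual is used in~\cite{PY}.  Lemma~\ref{lemm::linearity} comes from a formula of Auslander and Reiten~\cite{AR}; compare the stability weights attached to homogeneous bricks in~\cite{CKW}.  Setting the presilting part aside and studying what remains is also the strategy of~\cite{Asai}, where it rests on $\tau$-tilting reduction and on the purely non-rigid region of Asai and Iyama.  What we believe to be new is the argument of Section~\ref{sect::proof}.

Section~\ref{sect::recollections} contains two elementary lemmas on the function~$e$.  Section~\ref{sect::tame} recalls the fan and derives the one consequence of tameness that we need.  Theorem~\ref{theo::intro} is proved in Section~\ref{sect::density}.

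\section*{Notations and conventions}
We fix an algebraically closed field~$k$ of any characteristic and a finite-dimensional basic $k$-algebra~$\Lambda$ with $n$ simple modules.  Modules are finitely generated right modules.  We write $D$ for the $k$-duality, $\nu$ for the Nakayama functor and $\tau$ for the Auslander--Reiten translation.  The shift of the homotopy category $K^b(\proj\Lambda)$ is~$\Sigma$.  Triangles, $\add$, and $\Hom$ without a subscript refer to this category.

\section{Recollections on $2$-term complexes}\label{sect::recollections}

\subsection{Extensions}
From now on, a \emph{complex} is a complex of projective modules $X=(X^{-1}\xrightarrow{f}X^0)$ concentrated in degrees $-1$ and~$0$.  We put $\Coker X=\Coker f$, and we view $\Lambda$ as a complex in degree~$0$.  The \emph{$\bg$-vector} of $X$ is
\[
 [X]=[X^0]-[X^{-1}]\in K_0(\proj\Lambda)\cong\bZ^n.
\]

\begin{definition}
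 For complexes $X$ and $Y$, let $E(X,Y)=\Hom(X,\Sigma Y)$ and $e(X,Y)=\dim E(X,Y)$.  We call $X$ and $Y$ \emph{compatible} if $e(X,Y)=e(Y,X)=0$.  A complex is \emph{presilting} if it is compatible with itself.
\end{definition}

The function $e$ is additive on direct sums in each variable, and $e(\Lambda,-)=0$.  An element $\xi\in E(A,B)$ is represented by a map $A^{-1}\to B^0$, so it fits into a triangle
\[
 B\to Y\to A\xrightarrow{\xi}\Sigma B
\]
in which $Y$ is a complex with terms $A^i\oplus B^i$.  We call $Y$ the \emph{extension} given by~$\xi$.  Its $\bg$-vector is $[A]+[B]$.

\begin{lemma}[Extensions lower $e$]\label{lemm::extensions}
 Let $Y$ be the extension given by $\xi\in E(A,B)$.  For any complex $Z$, we have
 \[
  e(Y,Z)\leq e(A\oplus B,Z) \qquad\text{and}\qquad e(Z,Y)\leq e(Z,A\oplus B).
 \]
 If $\xi\neq 0$, then $e(Y,B)<e(A\oplus B,B)$.
\end{lemma}
\begin{proof}
 The first two inequalities follow from the long exact sequences of the triangle.  For the last one, note that the first map of the exact sequence
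 \[
  \Hom(\Sigma B,\Sigma B)\to E(A,B)\to E(Y,B)\to E(B,B)
 \]
 sends the identity to~$\xi$.
\end{proof}

\subsection{Varieties of complexes}
The complexes with given terms $X^{-1}$ and $X^0$ are the points of the affine space $\Hom_\Lambda(X^{-1},X^0)$.  Their isomorphism classes are the orbits of the group $\Aut(X^{-1})\times\Aut(X^0)$.

\begin{lemma}[Semicontinuity and orbits]\label{lemm::orbits}
 When the terms of $X$ and $Y$ are fixed, $e(X,Y)$ is an upper semicontinuous function of the pair of differentials.  Moreover, the orbit of $X$ has codimension $e(X,X)$.
\end{lemma}
\begin{proof}
 Let $f$ and $g$ be the differentials of $X$ and~$Y$.  By definition of homotopy, $E(X,Y)$ is the cokernel of the map
 \begin{equation}\label{eq::homotopy}
  \Hom_\Lambda(X^{-1},Y^{-1})\oplus\Hom_\Lambda(X^0,Y^0)\to\Hom_\Lambda(X^{-1},Y^0)
 \end{equation}
 sending $(a,b)$ to $bf-ga$.  This map depends linearly on $(f,g)$, whence the first claim.  For $Y=X$, the group is a non-empty open subset of the source of~\eqref{eq::homotopy}, and the stabilizer of $f$ is a non-empty open subset of the kernel.  So the dimension of the orbit is the rank of~\eqref{eq::homotopy}.
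\end{proof}

\section{Presilting complexes and tame algebras}\label{sect::tame}

\subsection{The $\bg$-vector fan}
A presilting complex is \emph{silting} if it generates $K^b(\proj\Lambda)$ as a thick subcategory.  The $\bg$-vectors of the indecomposable summands of a silting complex span a cone in~$\bR^n$.  These cones and their faces form the \emph{$\bg$-vector fan}~$\cF(\Lambda)$.  Let $|X|$ be the number of isomorphism classes of indecomposable summands of $X$ in $K^b(\proj\Lambda)$.

\begin{theorem}[Proposition 3.3 of~\cite{AIR}]\label{theo::AIR}
 Any presilting complex $G$ is a direct summand of a silting complex~$S$, and $|S|=n$.  In particular, $|G|\leq n$, and $[G]$ lies in a cone of~$\cF(\Lambda)$.
\end{theorem}

\begin{lemma}[Bongartz complement]\label{lemm::bongartz}
 Let $G$ be a presilting complex.  There are an integer $d\geq 0$ and a presilting complex~$T$, compatible with~$G$, such that $[T]=[\Lambda]+d[G]$ and such that $e(T,Y)=0$ whenever $e(G,Y)=0$.
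\end{lemma}
\begin{proof}
 Let $T$ be the extension given by an element of $E(G^{\oplus d},\Lambda)$ whose components form a basis of $E(G,\Lambda)$.  By Lemma~\ref{lemm::extensions}, we have $e(T,Y)\leq d\,e(G,Y)$ for all~$Y$.  The first map of the exact sequence
 \[
  \Hom(G,G^{\oplus d})\to E(G,\Lambda)\to E(G,T)\to E(G,G^{\oplus d})=0
 \]
 is onto, so $e(G,T)=0$.  Taking $Y=G$ and $Y=T$ gives $e(T,G)=e(T,T)=0$.
\end{proof}

\subsection{Tame algebras}
Recall that $\Lambda$ is \emph{tame} if, in each dimension, all but finitely many indecomposable modules are isomorphic to some $k[t]/(t-\lambda)\otimes_{k[t]}L$, where $\lambda\in k$ and $L$ runs through a finite set of $k[t]$-$\Lambda$-bimodules which are free of finite rank over~$k[t]$.  We use this definition only through the next result.

\begin{theorem}[Theorem D of~\cite{CB}]\label{theo::CB}
 If $\Lambda$ is tame, then in each dimension there are only finitely many isomorphism classes of indecomposable modules $M$ such that $\tau M\not\cong M$.
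\end{theorem}

\subsection{Standard complexes}

\begin{definition}
 A complex is \emph{homogeneous} if it is a minimal projective presentation of a module $M$ such that $\tau M\cong M$.  Here $M$ may be decomposable or zero.  A complex is \emph{standard} if it has the form $R\oplus H$, where $R$ is presilting, $H$ is homogeneous, and $R$ and $H$ are compatible.
\end{definition}

\begin{proposition}\label{prop::standard}
 Assume that $\Lambda$ is tame.  Let $Y$ be a complex, and let $\cZ$ be a finite set of complexes.  Then there is a standard complex $X$ such that
 \begin{equation}\label{eq::better}
  [X]=[Y],\quad e(X,Z)\leq e(Y,Z),\quad e(Z,X)\leq e(Z,Y) \quad\text{for all } Z\in\cZ.
 \end{equation}
\end{proposition}
\begin{proof}
 The complex $Y$ itself satisfies~\eqref{eq::better}.  Let $c$ be the least value of $e(X,X)$ on the complexes $X$ satisfying~\eqref{eq::better}, and let $\cU$ be the class of those which attain it.

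 If $A\oplus B\in\cU$, then $A$ and $B$ are compatible.  Indeed, suppose for instance that $E(A,B)$ has a non-zero element, and let $X$ be the extension that it gives.  By Lemma~\ref{lemm::extensions}, this complex satisfies~\eqref{eq::better} and
 \[
  e(X,X)\leq e(X,A)+e(X,B)<e(A\oplus B,A)+e(A\oplus B,B)=c,
 \]
 which is impossible.  So it is enough to find in $\cU$ a direct sum of a presilting complex and a homogeneous complex.

 Fix the terms of some member of~$\cU$.  Among the members of $\cU$ which have these terms up to isomorphism and are written as $R\oplus H$ with $H$ homogeneous (possibly zero), choose one with $\dim\Coker H$ maximal.  By Lemma~\ref{lemm::orbits}, the set
 \[
  W=\{R'\in\Hom_\Lambda(R^{-1},R^0) \mid R'\oplus H\in\cU\}
 \]
 is open, and it contains~$R$.

 Any complex is the direct sum of a minimal presentation of its cokernel and of complexes of the form $P\xrightarrow{1}P$ and $Q\to 0$.  Hence the orbit of $R'\in W$ is determined by the isomorphism class of $\Coker R'$.  Moreover, this module has no non-zero summand $N\cong\tau N$, since the minimal presentation of $N$ could otherwise be moved from $R'$ to~$H$.  As $\dim\Coker R'\leq\dim R^0$, Theorem~\ref{theo::CB} implies that $W$ meets only finitely many orbits.  One of them has codimension~$0$, so $W$ contains a presilting complex $R'$ by Lemma~\ref{lemm::orbits}.  Take $X=R'\oplus H$.
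\end{proof}

\section{Density of the $\bg$-vector fan}\label{sect::density}

We now come to the theorem of Plamondon and Yurikusa.

\begin{theorem}\label{theo::density}
 If $\Lambda$ is tame, then the union of the cones of $\cF(\Lambda)$ is dense in~$\bR^n$.
\end{theorem}

\subsection{A skew-symmetric function}
For complexes $X,Y$ and a module~$M$, put
\begin{align*}
 \omega(X,Y)&=e(X,Y)-e(Y,X),\\
 \langle [Y],M\rangle&=\dim\Hom_\Lambda(Y^0,M)-\dim\Hom_\Lambda(Y^{-1},M).
\end{align*}
The first function is skew-symmetric and additive on direct sums.  The second is linear in~$[Y]$, and $\langle[\Lambda],M\rangle=\dim M$.

\begin{lemma}[Linearity]\label{lemm::linearity}
 If $H$ is homogeneous, then $\omega(H,Y)=\langle[Y],\Coker H\rangle$ for any complex~$Y$.
\end{lemma}
\begin{proof}
 Write $H=(P^{-1}\to P^0)$, $M=\Coker H$ and $N=\Coker Y$.  Since the terms of our complexes are projective, \eqref{eq::homotopy} yields exact sequences
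 \begin{gather*}
  0\to\Hom_\Lambda(N,M)\to\Hom_\Lambda(Y^0,M)\to\Hom_\Lambda(Y^{-1},M)\to E(Y,H)\to 0,\\
  \Hom_\Lambda(P^0,N)\to\Hom_\Lambda(P^{-1},N)\to E(H,Y)\to 0.
 \end{gather*}
 The first gives $\langle[Y],M\rangle=\dim\Hom_\Lambda(N,M)-e(Y,H)$.  Dualize the second, using $D\Hom_\Lambda(P^i,N)\cong\Hom_\Lambda(N,\nu P^i)$ and $\tau M=\Ker(\nu P^{-1}\to\nu P^0)$.  This gives
 \[
  DE(H,Y)\cong\Hom_\Lambda(N,\tau M)\cong\Hom_\Lambda(N,M). \qedhere
 \]
\end{proof}

\subsection{Proof of density}\label{sect::proof}
Assume that $\Lambda$ is tame.  Let $O$ be a non-empty open subset of $\bR^n$ which is stable under multiplication by positive scalars.  It suffices to show that $O$ contains the $\bg$-vector of a presilting complex.

Consider the presilting complexes which are compatible with some complex whose $\bg$-vector lies in~$O$.  The zero complex is one of them, since $O$ meets~$\bZ^n$.  By Theorem~\ref{theo::AIR}, we can choose among them a complex $G$ with $|G|$ maximal.  Let $\cC$ be the class of all complexes compatible with~$G$.

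\begin{lemma}\label{lemm::relative}
 Let $X=R\oplus H$ be a standard complex in $\cC$ such that $[X]\in O$.  Then $\omega(X,Y)=\langle[Y],\Coker H\rangle$ for all $Y\in\cC$.
\end{lemma}
\begin{proof}
 The complex $G\oplus R$ is presilting and compatible with~$X$, so $R\in\add G$ by maximality of~$|G|$.  Hence $\omega(R,Y)=0$ for all $Y\in\cC$, and Lemma~\ref{lemm::linearity} applies.
\end{proof}

Let $T$ and $d$ be as in Lemma~\ref{lemm::bongartz}; then $G$ and $T$ lie in~$\cC$.  By the choice of~$G$, there is an $X\in\cC$ with $[X]\in O$.  Since $O$ is open, replacing $X$ by $X^{\oplus m}$ for a large $m$ ensures that $[X]+[T]\in O$ as well.  By Proposition~\ref{prop::standard} with $\cZ=\{G\}$, we may further assume that $X=R\oplus H$ is standard.  We claim that $H=0$.  This will prove the theorem, since $X$ is then presilting.

Suppose on the contrary that $M=\Coker H$ is non-zero.  We have $e(T,X)=0$ by Lemma~\ref{lemm::bongartz}, and $\langle[G],M\rangle=\omega(X,G)=0$ by Lemma~\ref{lemm::relative}.  Using Lemma~\ref{lemm::relative} again, we get
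\[
 e(X,T)=\omega(X,T)=\langle[\Lambda]+d[G],M\rangle=\dim M>0.
\]
Let $Y$ be the extension given by a non-zero element of $E(X,T)$.  By Lemma~\ref{lemm::extensions}, it lies in~$\cC$ and satisfies $e(Y,T)<e(X\oplus T,T)=e(X,T)$.  Applying Proposition~\ref{prop::standard} to $Y$ with $\cZ=\{G,T\}$, we obtain a standard complex $X'\in\cC$ such that $[X']=[X]+[T]$ and
\begin{equation}\label{eq::strict}
 \omega(X',T)\leq e(X',T)<e(X,T)=\omega(X,T).
\end{equation}

Now Lemma~\ref{lemm::relative} applies to both $X$ and~$X'$.  The complexes $X'$ and $X\oplus T$ lie in $\cC$ and have the same $\bg$-vector, so neither $\omega(X,-)$ nor $\omega(X',-)$ distinguishes them:
\begin{gather*}
 \omega(X,X')=\omega(X,X)+\omega(X,T)=\omega(X,T),\\
 0=\omega(X',X')=\omega(X',X)+\omega(X',T).
\end{gather*}
By skew-symmetry, $\omega(X',T)=\omega(X,X')=\omega(X,T)$.  This contradicts~\eqref{eq::strict}.  Therefore $H=0$, and Theorem~\ref{theo::density} is proved. \qed

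\end{document}
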